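\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\named}[1]{\textup{\textbf{(#1)} }}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Transcendence of the moments of uniform random walks\\ in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove transcendence theorems for uniform random walks with arbitrarily many steps. Suppose that the number $n$ of steps is not divisible by four. Then, in the plane and in every other even dimension, fewer than $n/2$ of the odd moments of the distance to the origin are algebraic. Moreover, the mean distance, which is rational in every odd dimension, is transcendental in all but finitely many even dimensions. We obtain corresponding results for the logarithmic moments, for the density at distance one and for Kluyver's probability of ending in the unit ball. No closed forms are needed. The proofs rest on a Legendre relation for every odd $n$, on total positivity and on the asymptotics of a recursion between dimensions.
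\end{abstract}

\section{Introduction}

Let $S_n$ be the sum of $n$ independent random vectors, each uniformly distributed on the unit sphere of $\mathbb{R}^d$, $d\ge2$. The problem of describing the distance $|S_n|$ was posed, for $d=2$, by Pearson \cite{Pea05}. Following Borwein, Straub and Vignat \cite{BSV}, we put $\nu=d/2-1$ and write $p_n(\nu;x)$ and $P_n(\nu;x)$ for the density and the distribution function of $|S_n|$. The moments and logarithmic moments are
\[
W_n(\nu;s)=\mathbb{E}\,|S_n|^s,\qquad W_n'(\nu;s)=\mathbb{E}\,|S_n|^s\log|S_n| .
\]
Thus $W_n(\nu;1)$ is the mean distance, and $W_n'(0;0)$ is the Mahler measure of $x_1+\dots+x_n$.

The papers \cite{BNSW,BSW,BSWZ,BSV} set out to determine what kind of numbers these are. The even moments are rational; see \cite{KNW} for their combinatorics. In odd dimensions the densities are piecewise polynomial, with rational coefficients and integer breakpoints \cite{GP}, \cite[Theorem~2.11]{BSV}, and so the odd moments are rational as well. This leaves the even dimensions, that is, integers $\nu$.

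There, progress has come from closed forms, one value of $n$ at a time. For two steps the odd moments are rational multiples of $1/\pi$. For three steps they are evaluated in \cite{BNSW,BSV} in terms of $\pi$ and $\Gamma(1/3)$, which are algebraically independent \cite{Chu}. For four steps they are combinations of two hypergeometric values \cite{BSW,BSV}. The Mahler measures with up to six steps are $L$-values, the last two cases being recent work of Brunault and Wang (see \cite[\S1]{Zho26}), and even the irrationality of $W_4'(0;0)=7\zeta(3)/(2\pi^2)$ is recent (see \cite[\S1]{Lai}). We know of no earlier transcendence result for the odd moments with more than three steps. Our two main theorems apply to arbitrarily long walks.

\begin{theorem}\named{Transcendence in a fixed dimension}\label{thm:fixed}
Let $n\ge3$ and $\nu\ge0$ be integers.
\begin{enumerate}
\item[(a)] If $n\not\equiv0\pmod4$, then $W_n(\nu;s)$ is algebraic for fewer than $n/2$ odd integers $s>0$.
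\item[(b)] If $n\not\equiv2\pmod4$, then $W_n'(\nu;s)$ is algebraic for fewer than $n/2$ even integers $s\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\named{Transcendence in large dimensions}\label{thm:large}
For fixed $n$ and $s$, each of the following numbers is transcendental for all but finitely many integers $\nu\ge0$:
\begin{enumerate}
\item[(a)] $W_n(\nu;s)$, where $n\ge3$, $n\not\equiv0\pmod4$, and $s>0$ is odd;
\item[(b)] $W_n'(\nu;s)$, where $n\ge3$, $n\not\equiv2\pmod4$, and $s\ge0$ is even;
\item[(c)] $P_n(\nu;1)$ and $p_n(\nu;1)$, where $n\ge2$ and $n\not\equiv1\pmod4$.
\end{enumerate}
\end{theorem}

Part (c) should be compared with Kluyver's theorem $P_n(0;1)=1/(n+1)$ \cite{Klu}, whose extension to higher dimensions is asked for in \cite[Example~2.3]{BSV}. Every $n\ge3$ is covered by (a) or (b), and every odd $n$ by both. We do not settle the excluded residue classes, and we cannot locate the finitely many possible exceptions.

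In Section~\ref{sec:basic} we express all the quantities above through one family of Bessel integrals and extend Verrill's recursion \cite{Ver} to higher dimensions. We then prove a quadratic relation, Theorem~\ref{thm:legendre}, for every odd $n$. For five steps in the plane, and with $w_s=W_5(0;s)$, it reads
\begin{equation}\label{eq:five}
225\,w_{-1}(2w_1-3w_{-1})+(363\,w_{-1}-731\,w_1+81\,w_3)^2=\frac{162000}{\pi^4}.
\end{equation}
Since $\pi$ is transcendental, such a relation forces at least one moment to be transcendental. The rest of the paper passes from one moment to almost all. In Section~\ref{sec:fixed} we show, for every $n$, that \emph{any} $\lceil n/2\rceil$ odd moments in one even dimension span the odd moments in all even dimensions over $\Q$. This gives Theorem~\ref{thm:fixed}. In Section~\ref{sec:large} we determine the characteristic roots of the recursion between dimensions and deduce Theorem~\ref{thm:large}. Section~\ref{sec:conc} lists what remains open.

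\section{Basic results on Bessel integrals}\label{sec:basic}

From now on, $n\ge3$ and $\nu\ge0$ are integers, and
\[
r=\lceil n/2\rceil .
\]

\subsection{The moment functions}

Let $\theta=t\,\mathrm{d}/\mathrm{d}t$ and
\[
f(t)=j_\nu(t)=\nu!\,(2/t)^\nu J_\nu(t),\qquad g(t)=\theta f(t)=-\nu!\,(2/t)^\nu\, tJ_{\nu+1}(t).
\]
Both are even entire functions with rational Taylor coefficients, and Bessel's equation reads $\theta g=-2\nu g-t^2f$. By Hankel's expansions \cite[\S7.2]{Wat}, for $0\le a\le n$ and $t\ge1$,
\begin{equation}\label{eq:hankel}
f^{n-a}g^a=\sum_{b=0}^n e^{i(n-2b)t}h_b(t),\qquad h_b^{(k)}(t)=O\bigl(t^{a-n(\nu+1/2)-k}\bigr)\quad(k\ge0).
\end{equation}
We define
\[
m_a(\nu;z)=\int_0^\infty t^{z-1}f^{n-a}g^a\md t,\qquad M(\nu;z)=m_0(\nu;z),
\]
by splitting the integral at $t=1$ and continuing the two parts analytically. The argument $\nu$ is dropped when it is fixed.

The part over $(0,1)$ is meromorphic in $\C$. Its poles are simple, lie among $0,-2,-4,\dots$ and have rational residues. The part over $(1,\infty)$ converges absolutely for $\Re z+a<n(\nu+1/2)$. For even $n$ we use $m_a$ only in this half-plane. For odd $n$ none of the frequencies $n-2b$ in \eqref{eq:hankel} vanishes. Repeated integration by parts then shows that the part over $(1,\infty)$ is entire, and that
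\begin{equation}\label{eq:cutoff}
m_a(z)=\lim_{R\to\infty}\int_0^\infty t^{z-1}f^{n-a}g^a\,\chi(t/R)\md t\qquad(\Re z>0).
\end{equation}
Here and below, $\chi$ is a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

For an integer $\sigma$, let $\mu_a(\nu;\sigma)$ be the constant term of the Laurent expansion of
\[
(e^\gamma/2)^{z-\sigma}\,m_a(\nu;z)
\]
at $z=\sigma$, where $\gamma$ is Euler's constant. If $\sigma$ is odd or positive, this is just $m_a(\nu;\sigma)$.

\begin{lemma}\named{Reduction to Bessel integrals}\label{lem:dict}
For odd $s>0$ we have $W_n(\nu;s)\in\Q^\times\mu_0(\nu;-s)$. For even $s\ge0$ we have $W_n'(\nu;s)\in\Q^\times\mu_0(\nu;-s)+\Q$. For $\nu\ge1$,
\begin{equation}\label{eq:Pp}
P_{n-1}(\nu;1)=\frac{2\nu}{n}\,\frac{M(\nu;2\nu)}{(2^\nu\nu!)^2},\qquad
p_{n-1}(\nu;1)=\frac{M(\nu;2\nu+2)}{(2^\nu\nu!)^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem~2.14]{BSV} and analytic continuation,
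\begin{equation}\label{eq:WM}
W_n(\nu;s)=\frac{2^{s+1}\Gamma(s/2+\nu+1)}{\nu!\,\Gamma(-s/2)}\,M(\nu;-s).
\end{equation}
At odd $s$ the factor in front of $M$ is rational and nonzero. At $s=2k+\varepsilon$, with an integer $k\ge0$, it equals
\[
-\rho\,\varepsilon\,(e^\gamma/2)^{-\varepsilon}\bigl(1+\tfrac12(H_k+H_{k+\nu})\varepsilon+O(\varepsilon^2)\bigr),
\]
where $\rho=(-4)^kk!(k+\nu)!/\nu!$ and the $H_k$ are the harmonic numbers. Since $M$ has a rational residue at $-2k$, we get $W_n'(\nu;2k)\in-\rho\,\mu_0(\nu;-2k)+\Q$.

The second formula in \eqref{eq:Pp} is \cite[Theorem~2.1]{BSV} at $x=1$. Likewise, \cite[Corollary~2.2]{BSV} says that $P_{n-1}(\nu;1)=-(2^\nu\nu!)^{-2}m_1(\nu;2\nu)$, and one integration by parts gives the first formula.
\end{proof}

By \eqref{eq:WM}, the first formula in \eqref{eq:Pp} can be written as $P_{n-1}(\nu;1)=\frac1n W_n(\nu;-2\nu)$. At $\nu=0$ this identity is Kluyver's theorem.

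\subsection{Recursions}

The identities of this subsection are proved for $\Re z$ sufficiently negative. By continuation, each then holds wherever its terms are defined.

\begin{lemma}\named{Contiguous relations}
For $0\le a\le n$, and with $m_{-1}=m_{n+1}=0$,
\begin{equation}\label{eq:R}
(n-a)\,m_{a+1}(z)=(2\nu a-z)\,m_a(z)+a\,m_{a-1}(z+2).
\end{equation}
For $\nu\ge1$ we also have
\begin{align}
M(\nu-1;z)&=\sum_{a=0}^n\binom na\frac{m_a(\nu;z)}{(2\nu)^a},\label{eq:D1}\\
z\,M(\nu-1;z)&=\frac n{2\nu}\sum_{a=0}^{n-1}\binom{n-1}a\frac{m_a(\nu;z+2)}{(2\nu)^a},\label{eq:D2}\\
M(\nu;z)&=(-2\nu)^n\,m_n(\nu-1;z-2n).\label{eq:D3}
\end{align}
\end{lemma}

\begin{proof}
Our Mellin transform turns $\theta$ into multiplication by $-z$, because the two boundary terms at $t=1$ cancel. Hence \eqref{eq:R} follows from
\[
\theta(f^{n-a}g^a)=(n-a)f^{n-a-1}g^{a+1}-2\nu a\,f^{n-a}g^a-a\,t^2f^{n-a+1}g^{a-1}.
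\]
The power series show that $j_{\nu-1}=f+g/(2\nu)$ and $\theta j_{\nu-1}=-t^2f/(2\nu)$. We obtain \eqref{eq:D1}--\eqref{eq:D3} by transforming $j_{\nu-1}^n$, $\theta(j_{\nu-1}^n)$ and $(\theta j_{\nu-1})^n$.
\end{proof}

For $\nu=0$ the next result is Verrill's recursion \cite{Ver}, and the elimination used to prove it is that of Borwein and Salvy \cite{BS}. Consider the tilings of $\{0,1,\dots,n\}$ by singletons $\{a\}$ and dominoes $\{a-1,a\}$. Give such a domino the weight $a(n+1-a)$. Give such a singleton the weight $2\nu a-z-2l$, where $l$ is the number of dominoes to its right. Let $c_k(z)$ be the sum, over the tilings with $k$ dominoes, of the product of the weights.

\begin{proposition}\named{Recursion for the moments}\label{prop:rec}
Each $m_a(z)$ is a $\Q[z]$-linear combination of the $M(z+2k)$ with $0\le k\le a/2$, and
\begin{equation}\label{eq:rec}
\sum_{k=0}^r c_k(z)\,M(z+2k)=0.
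\end{equation}
Moreover, with a positive integer $C_n$ that depends only on $n$,
\begin{equation}\label{eq:ends}
c_0(z)=\prod_{a=0}^n(2\nu a-z),\qquad
c_r(z)=\begin{cases}C_n,&n\text{ odd},\\ C_n\,(n\nu-n/2-z),&n\text{ even}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Put $q_a=\frac{n!}{(n-a)!}m_a$ and $q_{n+1}=0$. Then \eqref{eq:R} becomes
\[
q_{a+1}(z)=(2\nu a-z)\,q_a(z)+a(n+1-a)\,q_{a-1}(z+2).
\]
Iterating this down to $q_0=M$ gives the first assertion and \eqref{eq:rec}. The formula for $c_0$ is clear. For odd $n$ there is one tiling with $r$ dominoes, and it has no singleton.

For even $n$, a tiling with $r$ dominoes has one singleton $\{2i\}$, where $0\le i\le r$. Its weight is $4\nu i-z-n+2i$. The product of the domino weights is a positive integer, which is unchanged under $i\mapsto r-i$. In the sum over $i$ we may therefore replace the singleton weight by its value at $i=n/4$, which is $n\nu-n/2-z$.
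\end{proof}

\begin{remark}\label{rem:modQ}
All these identities have coefficients in $\Q[z]$, and the $m_a$ have only simple poles, with rational residues. Multiply an identity by $(e^\gamma/2)^{z-\sigma}$ and take constant terms at an integer $z=\sigma$. We find that it holds modulo $\Q$ for the numbers $\mu_a$. If $\sigma$ is odd or positive, it holds exactly.
\end{remark}

\subsection{A Legendre relation}

Quadratic relations between the moments of products of $I_0$ and $K_0$ were conjectured by Broadhurst and Roberts \cite{BR}. They were established by Fres\'an, Sabbah and Yu \cite{FSY} and by Zhou \cite{Zho21}, and extended to the other parity of exponents by Chuang and Yu \cite{CY}. The following identity is of the same kind. What we need is that it involves only the integrals attached to the walk, and that its right-hand side is not zero. We prove it directly from Lommel's kernel.

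\begin{theorem}\named{Legendre relation}\label{thm:legendre}
Let $n$ be odd. Then, as meromorphic functions of $s$,
\begin{equation}\label{eq:legendre}
n\sum_{a=0}^{n-1}(-1)^a\binom{n-1}a m_a(n\nu+1+s)\,m_{n-1-a}(n\nu+1-s)
=\binom{n-1}{(n-1)/2}\frac{(2^\nu\nu!)^{2n}}{\pi^{n-1}}.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to treat real $s$ with $|s|<1$. Let
\[
K(t,u)=tJ_{\nu+1}(t)J_\nu(u)-uJ_\nu(t)J_{\nu+1}(u).
\]
This is $(tu)^\nu(t^2-u^2)$ times an entire function. Let $\Theta=t\partial_t+u\partial_u$. From $\theta J_\nu=\nu J_\nu-tJ_{\nu+1}$ and $\theta(tJ_{\nu+1})=t^2J_\nu-\nu tJ_{\nu+1}$ we obtain $\Theta K=(t^2-u^2)J_\nu(t)J_\nu(u)$. Since $\Theta$ annihilates functions of $t/u$,
\[
\Theta\left[K^n\,(t/u)^s\frac{tu}{t^2-u^2}\right]=n\,K^{n-1}J_\nu(t)J_\nu(u)\,(t/u)^s\,tu .
\]
Multiply by $\chi(t/R)\chi(u/R)/(tu)$, integrate over $t,u>0$, and call the result $I(R)$. Expand $K^{n-1}$ on the right by the binomial theorem and use \eqref{eq:cutoff}. This shows that $(2^\nu\nu!)^{2n}I(R)$ tends to the left-hand side of \eqref{eq:legendre} as $R\to\infty$.

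On the left, we integrate by parts along each ray from the origin. There is no boundary term, since $K(0,0)=0$. After rescaling we obtain the absolutely convergent integral
\begin{equation}\label{eq:IR}
I(R)=-\iint\frac{K(Rt,Ru)^n}{t^2-u^2}\,(t/u)^s\,\Psi(t,u)\md t\md u,\qquad \Psi=\Theta[\chi(t)\chi(u)].
\end{equation}
The function $\Psi$ is supported in $1\le\max(t,u)\le2$. With a smooth partition of unity in $t/u$, write $\Psi=\Psi_0+\Psi_1+\Psi_2$, where the three terms are supported in $1/3\le t/u\le3$, in $u\le t/2$ and in $t\le u/2$, respectively.

As a function of $t$, the quotient $t^s\Psi_1/(t^2-u^2)$ is smooth and supported in $[1,2]$, and its derivatives are bounded uniformly in $u$. Also, $K(Rt,Ru)^n$ is a finite sum of products $F(Rt)G(Ru)$, in which $F$ and $G$ are constant multiples of functions $t^{n\nu}f^{n-a}g^a$. All frequencies in \eqref{eq:hankel} are odd, so integration by parts shows that the integral over $t$ is $O(R^{-N})$ for every $N$. The remaining integral of $u^{-s}|G(Ru)|$ over $(0,1)$ grows at most polynomially in $R$. Hence $\Psi_1$ contributes $o(1)$ to \eqref{eq:IR}. By symmetry, so does $\Psi_2$.

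The function $h=(t/u)^s\Psi_0/(t+u)$ is smooth, with compact support in the open quadrant. On this support, $K(Rt,Ru)=\frac2\pi\omega+O(1/R)$, where $\phi=\nu\pi/2+\pi/4$ and
\[
\omega=\sqrt{t/u}\,\sin(Rt-\phi)\cos(Ru-\phi)-\sqrt{u/t}\,\cos(Rt-\phi)\sin(Ru-\phi).
\]
Both $K(Rt,Ru)$ and $\omega$ are bounded, vanish for $t=u$ and have gradient $O(R)$. Therefore
\[
K(Rt,Ru)^n-(2\omega/\pi)^n=O\bigl(\min(R^{-1},R|t-u|)\bigr),
\]
and replacing $K(Rt,Ru)$ by $2\omega/\pi$ changes the integral by $O(R^{-1}\log R)$.

Next, $(\omega-\sin R(t-u))/(t-u)$ is a combination of the four functions $e^{iR(\pm t\pm u)}$, with smooth coefficients independent of $R$. It follows that $(\omega^n-\sin^nR(t-u))/(t-u)$ is such a combination of functions $e^{iR(kt+lu)}$ with $k$ and $l$ odd. Its integral against $h$ tends to zero, by the Riemann--Lebesgue lemma. Thus
\[
I(R)=-\Bigl(\frac2\pi\Bigr)^n\iint\frac{\sin^nR(t-u)}{t-u}\,h(t,u)\md t\md u+o(1).
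\]
Finally, $\sin^n\xi=\sum_{k>0}\beta_k\sin k\xi$ is a finite sum, with
\[
\sum_k\beta_k=2^{1-n}\sum_{b=0}^{(n-1)/2}(-1)^{(n-1)/2-b}\binom nb=2^{1-n}\binom{n-1}{(n-1)/2}.
\]
By Dirichlet's integral, the last double integral tends to $\pi\sum_k\beta_k\int_0^\infty h(t,t)\md t$. Here $h(t,t)=\chi(t)\chi'(t)$, whose integral is $-1/2$. Hence $I(R)\to\binom{n-1}{(n-1)/2}\pi^{1-n}$, as claimed.
\end{proof}

\begin{example}\named{Three steps in the plane}
For $n=3$ and $\nu=s=0$, the relation \eqref{eq:legendre} reduces, by Proposition~\ref{prop:rec} and \eqref{eq:WM}, to
\[
W_3(0;-1)\bigl(W_3(0;1)-W_3(0;-1)\bigr)=6/\pi^2 .
\]
This agrees with the gamma function evaluations of \cite{BNSW}.
\end{example}

\begin{example}\named{Five steps in the plane}
For $n=5$ and $\nu=0$ we have
\begin{gather*}
5m_1=-zM(z),\quad 20m_2=z^2M(z)+5M(z+2),\quad 60m_3=-z^3M(z)-(13z+16)M(z+2),\\
120m_4=z^4M(z)+(22z^2+52z+36)M(z+2)+45M(z+4).
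\end{gather*}
The coefficients $c_0,\dots,c_3$ are $z^6$, $35(z+1)^4+42(z+1)^2+3$, $259(z+2)^2+104$ and $225$. At $s=0$, the relation \eqref{eq:legendre} becomes
\[
M(1)^2+242M(1)M(3)+150M(1)M(5)+75M(3)^2=240/\pi^4 .
\]
We eliminate $M(5)$ and $M(3)$ by \eqref{eq:rec} at $z=-1$ and $z=-3$. Since $w_{-1}=M(1)$, $w_1=-M(-1)$ and $w_3=9M(-3)$, the result is \eqref{eq:five}.

Letting $s\to1$ instead gives $\frac{13}{75}M(2)^2+\frac34M(2)M(4)=\frac6{5\pi^4}$. By \eqref{eq:WM}, the residues of $W_5(0;s)$ at $-2$ and $-4$ are $r_{5,0}=M(2)$ and $r_{5,1}=-M(4)/4$. Hence
\[
r_{5,1}=\frac{13}{225}\,r_{5,0}-\frac2{5\pi^4\,r_{5,0}} .
\]
This identity was conjectured in \cite[(5.3)]{BSWZ}, and is derived in \cite[\S4.4]{BSV} by way of modular forms and the Chowla--Selberg formula.
\end{example}

\section{Moments in a fixed dimension}\label{sec:fixed}

\subsection{The span of the moments}

Let $V_n$ be the $\Q$-span of the planar moments $W_n(0;s)$ with odd $s>0$. Let $V_n'$ be the $\Q$-span of $1$ and the $W_n'(0;s)$ with even $s\ge0$. For $n=3,4$ it is shown in \cite[\S\S3.2--3.3]{BSV} that higher even dimensions produce no new constants. This remains true for all $n$, and the generators can be chosen at will.

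\begin{theorem}\named{Any $r$ moments span}\label{thm:span}
For every integer $\nu\ge0$, the space $V_n$ is spanned by the numbers $W_n(\nu;s)$ for any $r$ distinct odd $s>0$. Likewise, $V_n'$ is spanned by $1$ and the numbers $W_n'(\nu;s)$ for any $r$ distinct even $s\ge0$.
\end{theorem}

\begin{proof}
Put $\delta=0$ in the first case and $\delta=1$ in the second. The sign $\equiv$ denotes equality if $\delta=0$, and congruence modulo $\Q$ if $\delta=1$. Spans are understood in the same way. By Lemma~\ref{lem:dict}, we may work with the numbers $\mu_0(\nu;-s)$.

We first fix $\nu$. Consider the vertices $(a,\tau)$ with $0\le a\le n$, $\tau\ge0$ and $a+\tau$ odd. We call $a$ the height and $\tau$ the time. Put
\[
u(a,\tau)=(-1)^{\lfloor s/2\rfloor}\mu_a(\nu;-s),\qquad s=a+\tau-\delta .
\]
These numbers are defined because $a-s\le1<n/2$. By \eqref{eq:R} and Remark~\ref{rem:modQ}, for $\tau\ge1$,
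\begin{equation}\label{eq:net}
(s+2\nu a)\,u(a,\tau)\equiv(n-a)\,u(a+1,\tau-1)+a\,u(a-1,\tau-1).
\end{equation}
Draw edges to $(a,\tau)$ from $(a+1,\tau-1)$ and $(a-1,\tau-1)$, whenever these vertices exist. Give them the positive rational weights $(n-a)/(s+2\nu a)$ and $a/(s+2\nu a)$.

The denominator vanishes only for $\delta=1$ and $(a,\tau)=(0,1)$. In that case \eqref{eq:net} says that $u(1,0)\equiv0$. We then redefine $u(1,0)$ to be $u(0,1)$, and give the edges from $(1,0)$ to $(0,1)$ and to $(2,1)$ the weights $1$ and $0$.

In either case, each value at a positive time is the weighted sum of the values at its predecessors. There are $r$ vertices at time zero, and
\[
u(0,\tau)\equiv\sum_{i=1}^r N_i(\tau)\,u(2i-1,0),
\]
where $N_i(\tau)$ is the total weight of the paths from $(2i-1,0)$ to $(0,\tau)$. We claim that
\begin{equation}\label{eq:det}
\det\bigl(N_i(\tau_j)\bigr)_{1\le i,j\le r}>0\qquad\text{for all odd }0<\tau_1<\dots<\tau_r .
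\end{equation}
By the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV}, this determinant is the signed total weight of the families of vertex-disjoint paths that join the $r$ starting points to the $r$ end points. At a given time all heights have the same parity, so disjoint paths keep their order. A path therefore cannot reach height $0$ while a lower path is still running. Thus the $i$th path must end at $(0,\tau_i)$, and all signs are positive.

It remains to exhibit one family of positive weight. Let the $i$th path have height
\[
\min\bigl(2i-1-(\tau\bmod2),\ \tau_i-\tau\bigr),\qquad0\le\tau\le\tau_i .
\]
It starts at height $2i-1$, because $\tau_i\ge2i-1$, and it moves in steps $\pm1$. Consecutive paths stay at least $2$ apart. The first path begins with a step down, so the edge of weight zero is not used. This proves \eqref{eq:det}. Consequently, any $r$ of the numbers $u(0,\tau)$ span the same space as all of them. Call this space $V(\nu)$.

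Now let $\nu\ge1$, and let $\sigma\le-n$ have the parity under consideration. By \eqref{eq:D1} and Proposition~\ref{prop:rec}, we have $\mu_0(\nu-1;\sigma)\in V(\nu)$. By \eqref{eq:D3} and the same proposition, $\mu_0(\nu;\sigma)\in V(\nu-1)$. As we have just seen, these two sets of numbers span $V(\nu-1)$ and $V(\nu)$, respectively. Hence $V(\nu)=V(\nu-1)=\dots=V(0)$.
\end{proof}

\subsection{Powers of $\pi$}

\begin{proposition}\label{prop:pi}
Let $\nu\ge1$, and let $\sigma\le n\nu-n/2$ be an integer. Assume that $n$ is odd, or that $n$ is even and $\sigma\equiv n/2\pmod2$. Then the ring
\[
\mathcal R=\Q[\mu_0(\nu;\sigma),\mu_0(\nu;\sigma+2),\dots,\mu_0(\nu;\sigma+2r-2)]
\]
contains $\pi^{1-n}$ if $n$ is odd, and $\pi^{-n/2}$ if $n$ is even. In particular, at least one of its $r$ generators is transcendental.
\end{proposition}

\begin{proof}
Let $n$ be odd. Since $c_r$ is a nonzero constant, Proposition~\ref{prop:rec} and Remark~\ref{rem:modQ} show that $\mathcal R$ contains $\mu_a(\nu;\sigma+2k)$ for all $a$ and all $k\ge0$. Choose $s\in\{0,1\}$ with $n\nu+1+s\equiv\sigma\pmod2$. Both numbers $n\nu+1\pm s$ are positive and exceed $\sigma$. The left-hand side of \eqref{eq:legendre} therefore lies in $\mathcal R$.

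Let $n$ be even, and put $\sigma_*=n\nu-n/2>0$. Since $c_r(z)\ne0$ for $z<\sigma_*$, the ring $\mathcal R$ contains $M(\sigma_*+2k)$ for $0\le k<r$. As $t\to\infty$, and with $\phi$ as before,
\[
t^{z+n-1}f(t)^n=(2^\nu\nu!)^n(2/\pi)^{n/2}\,t^{z-\sigma_*-1}\bigl(\cos^n(t-\phi)+O(1/t)\bigr).
\]
The mean value of $\cos^n$ is $2^{-n}\binom n{n/2}$. The oscillating terms and the error term have integrals over $(1,\infty)$ that stay bounded as $z\uparrow\sigma_*$. Letting $z\uparrow\sigma_*$ in \eqref{eq:rec}, we therefore obtain
\begin{equation}\label{eq:tate}
\sum_{k=0}^{r-1}c_k(\sigma_*)\,M(\sigma_*+2k)=-C_n\binom n{n/2}\frac{(2^\nu\nu!)^n}{(2\pi)^{n/2}} .
\end{equation}
In both cases, the last assertion follows from the transcendence of $\pi$.
\end{proof}

\begin{example}\named{Six steps in the plane}
The derivation of \eqref{eq:tate} also applies to $n=6$ and $\nu=0$. Here $\sigma_*=-3$ and $C_6=2304$, while $c_0,c_1,c_2$ take the values $2187$, $2736$, $1728$ at $\sigma_*$. We find
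\[
304\,W_6(0;1)-27\,W_6(0;3)-192\,W_6(0;-1)=640/\pi^3 .
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Proposition~\ref{prop:pi} with $\nu=1$ and $\sigma\le-2r$. We may take $\sigma$ odd if $n\not\equiv0\pmod4$, and even if $n\not\equiv2\pmod4$. By Lemma~\ref{lem:dict} and Theorem~\ref{thm:span}, the generators of $\mathcal R$ then lie in $V_n$ and in $V_n'$, respectively. Hence
\begin{equation}\label{eq:notalg}
V_n\not\subset\overline\Q\ \text{ if }n\not\equiv0\pmod4,\qquad
V_n'\not\subset\overline\Q\ \text{ if }n\not\equiv2\pmod4 .
\end{equation}
If $r$ of the numbers in (a), or in (b), were algebraic, then Theorem~\ref{thm:span} would contradict \eqref{eq:notalg}. So at most $r-1<n/2$ of them are algebraic.
\end{proof}

\section{Moments and densities in large dimensions}\label{sec:large}

To show that a number is transcendental, it is enough to find a $\Q$-linear map $\lambda\colon\C\to\Q$ that vanishes on $\overline\Q$ but not at that number. Applying $\lambda$ to the moments produces a new solution of the recursion between dimensions. We know nothing about its initial values, so we must show that \emph{every} nonzero solution has only finitely many zeros.

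\subsection{Two lemmas}

The first lemma is Poincar\'e's theorem for systems; see \cite{MN}. We include the short proof.

\begin{lemma}\named{Poincar\'e's theorem}\label{lem:poincare}
Let $B(\nu)$ be complex square matrices converging to a matrix $B$ whose eigenvalues, counted with multiplicity, have distinct nonzero absolute values. Let $v(\nu)$ be nonzero vectors such that $v(\nu+1)$ is a scalar multiple of $B(\nu)v(\nu)$. Then the line spanned by $v(\nu)$ converges to the line spanned by an eigenvector of $B$.
\end{lemma}

\begin{proof}
We may assume that the scalars are $1$ and that $B$ is diagonal, with $|b_1|>|b_2|>\cdots$. Let $i(\nu)$ be the least index at which $|v_i(\nu)|$ is maximal. Then
\[
v_j(\nu+1)=b_jv_j(\nu)+o\bigl(|v_{i(\nu)}(\nu)|\bigr)
\]
for all $j$. Hence $i(\nu+1)\le i(\nu)$ for large $\nu$, and $i(\nu)$ is eventually a constant $i$. The bounded quotients $y_j=v_j/v_i$ satisfy $y_j(\nu+1)=(b_j/b_i)\,y_j(\nu)+o(1)$. So $L_j=\limsup|y_j|$ satisfies $L_j=|b_j/b_i|\,L_j$, and $L_j=0$ for $j\ne i$.
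\end{proof}

The eigenvalues that we shall meet are the numbers
\begin{equation}\label{eq:Lambda}
\Lambda(m,c)=\frac{(m-c)^{m-c}(-c)^c}{(m-2c)^m},\qquad-1\le c<m/2,
\end{equation}
where $m\ge1$ and $c$ are integers and $0^0=1$. Their absolute values are in general not monotone in $c$, and an arithmetic argument is needed to separate them.

\begin{lemma}\named{Separation of the characteristic roots}\label{lem:sep}
For fixed $m\ge1$, the numbers $|\Lambda(m,c)|$ with $-1\le c<m/2$ are distinct.
\end{lemma}

\begin{proof}
For $c\ge0$, put $A=(m-c)/\gcd(m,c)$, $C=c/\gcd(m,c)$ and $E=A-C$. These integers are pairwise coprime, and
\[
|\Lambda(m,c)|=A^{m-c}C^c/E^m
\]
in lowest terms, with $E\le m$. The reduced denominator of $\Lambda(m,-1)$ is $(m+2)^m$, so this number differs from all the others in absolute value.

Suppose that $|\Lambda(m,c)|=|\Lambda(m,c')|$ with $0\le c<c'$, and attach $A',C',E'$ to $c'$. Then
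\begin{equation}\label{eq:equal}
E=E',\qquad A^{m-c}C^c=A'^{\,m-c'}C'^{\,c'}.
\end{equation}
We have $\log|\Lambda(m,c)|=m\varphi(c/m)$, where
\[
\varphi(x)=x\log x+(1-x)\log(1-x)-\log(1-2x)
\]
is convex on $[0,1/2)$, with $\varphi(0)=0$ and $\varphi(1/5)=\frac15\log\frac{256}{243}>0$. By convexity, $\varphi(c/m)=\varphi(c'/m)$ forces $\varphi(c'/m)\le0$, and hence $c'/m<1/5$. Therefore
\begin{equation}\label{eq:Ebig}
A'>4C'\ge4,\qquad E>3A'/4 .
\end{equation}
In particular $E>1$, so that $c>0$. Since $A/E=(m-c)/(m-2c)$ increases with $c$, we also have $0<C<A<A'$.

Choose a prime $p$ dividing $A'$. By \eqref{eq:equal}, it divides exactly one of $A$ and $C$, which we call $D$. Let $k,k'\ge1$ be its exponents in $D$ and $A'$. Comparing the exponents of $p$ in \eqref{eq:equal} gives
\[
\frac{mD}{A+C}\,k=\frac{mA'}{A'+C'}\,k' .
\]
The first fraction is $m-c$ or $c$, and the second is $m-c'$. These differ, so $k\ne k'$.

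Now reduce the equation $D(A'+C')k=A'(A+C)k'$ modulo $E$. Since $D\equiv A\equiv C$ and $A'\equiv C'$, we get $2AA'(k-k')\equiv0\pmod E$. As $AA'$ is prime to $E$, it follows that $E$ divides $2(k-k')$. Let $l=\max(k,k')$. Then $4(l-1)\le2^l\le A'$, and so
\[
E\le2|k-k'|\le2(l-1)\le A'/2 .
\]
This contradicts \eqref{eq:Ebig}.
\end{proof}

\subsection{The dimensional recursion}

We treat two cases at once. In the case $\kappa=0$, let $\sigma_\nu=\sigma\le0$ be a fixed integer. In the case $\kappa=1$, let $\sigma_\nu=2\nu$. Thus $\sigma_\nu/(2\nu)\to\kappa$. Given a $\Q$-linear map $\lambda\colon\C\to\Q$ with $\lambda(1)=0$, put
\[
e_a(\nu;k)=\frac{\lambda\bigl(\mu_a(\nu;\sigma_\nu+2k)\bigr)}{(2\nu)^{a+2k}},\qquad
v(\nu)=\bigl(e_0(\nu;0),\dots,e_0(\nu;r-1)\bigr)^{\mathsf T}.
\]
Only finitely many $k\ge0$ will be needed. Since $n\ge3$, all of these numbers are defined when $\nu$ is large.

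\begin{proposition}\named{Limit of the dimensional recursion}\label{prop:dim}
For large $\nu$ there are rational $r\times r$ matrices $A(\nu)$, independent of $\lambda$, such that
\begin{equation}\label{eq:dim}
(2\nu)^{2\kappa}\,v(\nu-1)=A(\nu)\,v(\nu).
\end{equation}
They converge to a matrix with the eigenvalues $\Lambda(n-2\kappa,b-\kappa)$, $0\le b<r$, and corresponding eigenvectors
\[
(1,T_b,\dots,T_b^{r-1})^{\mathsf T},\qquad T_b=-\frac{(b-\kappa)(n-b-\kappa)}{(n-2b)^2}.
\]
If $\kappa=1$, then the first column of $A(\nu)$ vanishes below its first entry.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:modQ}, the relation \eqref{eq:R} becomes
\begin{equation}\label{eq:Rs}
(n-a)\,e_{a+1}(k)=\Bigl(a-\frac{\sigma_\nu+2k}{2\nu}\Bigr)e_a(k)+a\,e_{a-1}(k+1).
\end{equation}
As $\nu\to\infty$, its coefficients tend to those of
\begin{equation}\label{eq:Rl}
(n-a)\,e_{a+1}(k)=(a-\kappa)\,e_a(k)+a\,e_{a-1}(k+1).
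\end{equation}
The elimination in Proposition~\ref{prop:rec} expresses each entry $e_a(k)$ of a solution of \eqref{eq:Rs} as a linear form in $e_0(0),\dots,e_0(r-1)$. It divides only by the integers $1,\dots,n$ and by the rescaled leading coefficients $(2\nu)^{2r-n-1}c_r(\sigma_\nu+2k)$. By \eqref{eq:ends}, the latter tend to $C_n$ or to $C_n(n/2-\kappa)$, which are not zero. The linear forms therefore converge, and their limits express the entries of any solution of \eqref{eq:Rl}.

For $k\ge\kappa$, the identity \eqref{eq:D1} gives
\begin{equation}\label{eq:rowk}
(2\nu)^{2\kappa}e_0(\nu-1;k)=\Bigl(\frac\nu{\nu-1}\Bigr)^{2k}\sum_{a=0}^n\binom na e_a(\nu;k-\kappa).
\end{equation}
For $\kappa=1$ and $k=0$, we use \eqref{eq:D2} at $z=2\nu-2$ instead:
\begin{equation}\label{eq:row0}
(2\nu)^2e_0(\nu-1;0)=\frac{n\nu}{\nu-1}\sum_{a=0}^{n-1}\binom{n-1}a e_a(\nu;0).
\end{equation}
Substituting the linear forms into the right-hand sides defines $A(\nu)$ and shows that it converges.

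To find the eigenvectors of the limit, fix $0\le b<r$ and put
\[
\alpha=\frac{b-\kappa}{n-2b},\qquad\beta=-1-\alpha,\qquad
G(X)=(1+\alpha X)^{n-b}(1+\beta X)^b=\sum_aG_aX^a .
\]
Write $T=T_b$. Then $T=\alpha\beta=(1+\alpha)(1+\beta)$ and $(n-b)\alpha+b\beta=-\kappa$. Logarithmic differentiation gives
\begin{equation}\label{eq:G}
(1-X+TX^2)\,G'(X)=(nTX-\kappa)\,G(X),
\end{equation}
that is, $(a+1)G_{a+1}=(a-\kappa)G_a+(n-a+1)TG_{a-1}$. This says precisely that $e_a(k)=T^kG_a/\binom na$ solves \eqref{eq:Rl}.

On this solution, the right-hand side of \eqref{eq:rowk} has the limit $T^{k-\kappa}G(1)$. For $\kappa=0$ we thus have an eigenvector with eigenvalue $G(1)$. For $\kappa=1$, the right-hand side of \eqref{eq:row0} has the limit $L=nG(1)-G'(1)$, and \eqref{eq:G} at $X=1$ shows that $G(1)=TL$. So we have an eigenvector with eigenvalue $L$. If $b\ne1$, then $T\ne0$ and $L=G(1)/T$. If $b=1$, then $G(X)=1-X$ and $L=1$. In all cases the eigenvalue is
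\[
(1+\alpha)^{n-b-\kappa}(1+\beta)^{b-\kappa}=\Lambda(n-2\kappa,b-\kappa).
\]
By Lemma~\ref{lem:sep}, these $r$ eigenvalues are distinct, so there are no others.

Finally, let $\kappa=1$. The array with $e_0(0)=1$, $e_1(0)=-1/n$ and all other entries zero solves \eqref{eq:Rs} for every $\nu$. The right-hand side of \eqref{eq:rowk} vanishes on it for all $k\ge1$. This is the assertion about the first column.
\end{proof}

\subsection{Transcendence}

Fix $\nu_1$ so large that, for all $\nu\ge\nu_1$, the vector $v(\nu)$ and the relation \eqref{eq:dim} are defined and $A(\nu)$ is invertible. This choice does not depend on $\lambda$. If $v(\nu_1)\ne0$, then $v(\nu)\ne0$ for all $\nu\ge\nu_1$. By Lemma~\ref{lem:sep}, we may apply Lemma~\ref{lem:poincare} to the matrices $A(\nu+1)^{-1}$. Every eigenvector in Proposition~\ref{prop:dim} has first coordinate $1$, and so
\begin{equation}\label{eq:key}
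v(\nu_1)\ne0\quad\Longrightarrow\quad\lambda\bigl(\mu_0(\nu;\sigma_\nu)\bigr)\ne0\ \text{ for all large }\nu .
\end{equation}
Our first consequence holds without any congruence condition on $n$.

\begin{theorem}\named{From one moment to almost all dimensions}\label{thm:zeroone}
Let $\mathbb K$ be a subfield of $\C$. If $V_n\not\subset\mathbb K$ and $s>0$ is odd, then $W_n(\nu;s)\notin\mathbb K$ for all but finitely many $\nu$. If $V_n'\not\subset\mathbb K$ and $s\ge0$ is even, then $W_n'(\nu;s)\notin\mathbb K$ for all but finitely many $\nu$.
\end{theorem}

\begin{proof}
Take $\kappa=0$ and $\sigma=-s$. Choose $\lambda$ to vanish on $\mathbb K$ but not on $V_n$, respectively $V_n'$. Suppose that $v(\nu_1)=0$. Since $c_0(z)\ne0$ for $z<0$, the recursion \eqref{eq:rec} then shows that $\lambda$ annihilates $\mu_0(\nu_1;-s-2k)$ for all $k\ge0$. By Lemma~\ref{lem:dict} and Theorem~\ref{thm:span}, this contradicts the choice of $\lambda$. Hence \eqref{eq:key} applies, and $\mu_0(\nu;-s)\notin\mathbb K$ for large $\nu$. Lemma~\ref{lem:dict} completes the proof.
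\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Parts (a) and (b) follow from \eqref{eq:notalg} and Theorem~\ref{thm:zeroone} with $\mathbb K=\overline\Q$.

We prove (c) for $n-1$ steps, so that $n\ge3$ and $n\not\equiv2\pmod4$. Take $\kappa=1$, and increase $\nu_1$ so that $2\nu_1+2\le n\nu_1-n/2$. By Proposition~\ref{prop:pi}, one of the numbers $M(\nu_1;2\nu_1+2k)$ with $1\le k\le r$ is transcendental. In dimension $\nu=\nu_1$ we have $c_0(2\nu_1)=0$ and $c_r(2\nu_1)\ne0$, so the last of these numbers is a rational linear combination of the others. There is thus a transcendental one with $1\le k\le r-1$. Choose $\lambda$ to vanish on $\overline\Q$ but not at this number. Then $v(\nu_1)\ne0$, and \eqref{eq:key} and \eqref{eq:Pp} show that $P_{n-1}(\nu;1)$ is transcendental for large $\nu$.

For the density, let $\tilde v(\nu)$ be $v(\nu)$ without its first coordinate. Then $\tilde v(\nu_1)\ne0$. By the last assertion of Proposition~\ref{prop:dim}, the vectors $\tilde v(\nu)$ satisfy \eqref{eq:dim} with $A(\nu)$ replaced by its lower right block of size $r-1$, which is also invertible. The limit of this block has the eigenvalues $\Lambda(n-2,b-1)$ and the eigenvectors $(T_b,\dots,T_b^{r-1})^{\mathsf T}$, where $b\ne1$. For these $b$ we have $T_b\ne0$. Lemmas~\ref{lem:poincare} and~\ref{lem:sep} now show that $e_0(\nu;1)\ne0$ for large $\nu$. By \eqref{eq:Pp}, the number $p_{n-1}(\nu;1)$ is then transcendental.
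\end{proof}

\section{Conclusion}\label{sec:conc}

The transcendence of the odd moments of two- and three-step walks was visible from their closed forms. Apart from finitely many possible exceptions in each even dimension, it persists whenever the number of steps is not divisible by four. The only input from transcendence theory is Lindemann's theorem on $\pi$. The following questions are not answered here.

\begin{itemize}
\item Does $V_n$ contain a transcendental number when $4$ divides $n$, and does $V_n'$ when $n\equiv2\pmod4$? By Theorems~\ref{thm:span} and~\ref{thm:zeroone}, a single such number would give parts (a) or (b) of both main theorems for that $n$. A new idea seems to be needed. For even $n$ and $s=0$, the terms of the sum in \eqref{eq:legendre} cancel in pairs, and \eqref{eq:tate} involves moments of the other parity.

\item Are there any exceptions at all? The map $\lambda$ is not explicit, so the proof of Theorem~\ref{thm:large} gives no bound on the exceptional dimensions. In the plane, at least one of any three odd moments $W_5(0;s)$ with $s>0$ is transcendental, but we cannot prove this for the mean distance itself.

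\item Is the dimension of $V_n$ exactly $\lceil n/2\rceil$? By Theorem~\ref{thm:span}, it would follow that any $\lceil n/2\rceil$ positive odd moments in one even dimension are linearly independent over $\Q$.
\end{itemize}

\begin{thebibliography}{BNSW11}

\bibitem[BNSW11]{BNSW}
J.~M. Borwein, D.~Nuyens, A.~Straub, and J.~Wan.
Some arithmetic properties of short random walk integrals.
\emph{Ramanujan J.}, 26:109--132, 2011.

\bibitem[BS08]{BS}
J.~M. Borwein and B.~Salvy.
A proof of a recurrence for Bessel moments.
\emph{Experiment. Math.}, 17:223--230, 2008.

\bibitem[BSV15]{BSV}
J.~M. Borwein, A.~Straub, and C.~Vignat.
Densities of short uniform random walks in higher dimensions.
arXiv:1508.04729, 2015.

\bibitem[BSW13]{BSW}
J.~M. Borwein, A.~Straub, and J.~Wan.
Three-step and four-step random walk integrals.
\emph{Experiment. Math.}, 22:1--14, 2013.

\bibitem[BSWZ12]{BSWZ}
J.~M. Borwein, A.~Straub, J.~Wan, and W.~Zudilin.
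Densities of short uniform random walks (with an appendix by D.~Zagier).
\emph{Canad. J. Math.}, 64:961--990, 2012.

\bibitem[BR18]{BR}
D.~Broadhurst and D.~P. Roberts.
Quadratic relations between Feynman integrals.
\emph{PoS}, LL2018:053, 2018.

\bibitem[CY23]{CY}
P.-H. Chuang and J.-D. Yu.
On the periods of twisted moments of the Kloosterman connection.
arXiv:2306.15216, 2023.

\bibitem[Chu84]{Chu}
G.~V. Chudnovsky.
\emph{Contributions to the Theory of Transcendental Numbers}.
American Mathematical Society, 1984.

\bibitem[FSY20]{FSY}
J.~Fres\'an, C.~Sabbah, and J.-D. Yu.
Quadratic relations between Bessel moments.
arXiv:2006.02702, 2020.

\bibitem[GP12]{GP}
R.~Garc\'{\i}a-Pelayo.
Exact solutions for isotropic random flights in odd dimensions.
\emph{J. Math. Phys.}, 53:103504, 2012.

\bibitem[GV85]{GV}
I.~Gessel and G.~Viennot.
Binomial determinants, paths, and hook length formulae.
\emph{Adv. Math.}, 58:300--321, 1985.

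\bibitem[KNW26]{KNW}
S.~Kirgizov, K.~Nurligareev, and M.~Wallner.
Brick wall excursions: combinatorial interpretation of random flight moments.
arXiv:2605.16715, 2026.

\bibitem[Klu06]{Klu}
J.~C. Kluyver.
A local probability problem.
\emph{Nederl. Akad. Wetensch. Proc.}, 8:341--350, 1906.

\bibitem[Lai26]{Lai}
L.~Lai.
The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$.
arXiv:2610.06838, 2026.

\bibitem[Lin73]{Lin}
B.~Lindstr\"om.
On the vector representations of induced matroids.
\emph{Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem[MN90]{MN}
A.~M\'at\'e and P.~Nevai.
A generalization of Poincar\'e's theorem for recurrence equations.
\emph{J. Approx. Theory}, 63:92--97, 1990.

\bibitem[Pea05]{Pea05}
K.~Pearson.
The problem of the random walk.
\emph{Nature}, 72:294, 1905.

\bibitem[Ver04]{Ver}
H.~A. Verrill.
Sums of squares of binomial coefficients, with applications to Picard--Fuchs equations.
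Preprint, 2004.

\bibitem[Wat44]{Wat}
G.~N. Watson.
\emph{A Treatise on the Theory of Bessel Functions}.
Cambridge University Press, 2nd edition, 1944.

\bibitem[Zho20]{Zho21}
Y.~Zhou.
Wro\'nskian algebra and Broadhurst--Roberts quadratic relations.
arXiv:2012.03523, 2020.

\bibitem[Zho26]{Zho26}
Y.~Zhou.
Mahler measures and vacuum determinants.
arXiv:2612.25106, 2026.

\end{thebibliography}

\end{document}
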